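\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Defres}{Defres}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\Tr}{Tr}
\newcommand\cO{\mathcal O}
\newcommand\cF{\mathcal F}
\newcommand\cD{\mathcal D}
\newcommand\cC{\mathcal C}
\newcommand\fp{\mathfrak p}
\newcommand\ZZ{\mathbb Z}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\nle{\trianglelefteq}

\title{A short proof of the stable equivalence theorem\\ for strong fusion control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $e$ be a $p$-block of a finite group $G$ whose fusion is strongly controlled by the centraliser of an $e$-subpair $(P,e_P)$. Biland proved that the block algebras $\cO Ge$ and $\cO C_G(P)e_P$ are stably equivalent of Morita type when a defect group is abelian, or when $p$ is odd and a defect group satisfies a connectedness condition. We give a shorter proof. We twist a source algebra of $e$ by a tensor product of relative syzygies, so that $P$ acts trivially on its Brauer quotients at all non-trivial subgroups. The stable equivalence is then obtained by lifting idempotents through the Brauer functor at $P$. For odd $p$, the argument needs no condition on the defect group.
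\end{abstract}

\tableofcontents

\section*{Introduction}

Let $G$ be a finite group, $p$ be a prime, and $\cO$ be a complete discrete valuation ring whose residue field $k$ is algebraically closed of characteristic $p$. When the centraliser of a $p$-subgroup $P$ controls the $p$-fusion in $G$, the $Z^*_p$-theorem gives $G=O_{p'}(G)C_G(P)$, so that the principal blocks of $G$ and $C_G(P)$ are Morita equivalent. Brou\'e observed that, in a minimal counter-example, local arguments already provide a stable equivalence between these blocks. Biland \cite{Bil} extended this observation to non-principal blocks.

Let $e$ be a block of $\cO G$, and $(P,e_P)$ be an $e$-subpair contained in a maximal $e$-subpair $(D,e_D)$. Following \cite{Bil}, we say that $C_G(P)$ \emph{strongly controls the $e$-fusion} with respect to $(D,e_D)$ if $D\le C_G(P)$ and
\[
N_G(Q,e_Q)\le O_{p'}(C_G(Q))\,C_G(P)
\]
for every subpair $(Q,e_Q)\le(D,e_D)$ with $Q\ne1$. We prove the following.

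\begin{thm}\label{thm:main}
Assume that $C_G(P)$ strongly controls the $e$-fusion in $G$ with respect to $(D,e_D)$. If $D$ is abelian or $p$ is odd, then there is a stable equivalence of Morita type between $\cO Ge$ and $\cO C_G(P)e_P$.
\end{thm}

This contains \cite[Theorem 1]{Bil}. For odd $p$ and non-abelian $D$, that theorem also requires the poset of elementary abelian subgroups of $D$ of rank at least $2$ to be connected, a condition which its author hoped to remove. The proof in \cite{Bil} is the only one we know. It builds equivariant Morita equivalences between the local blocks, and glues their sources by theorems of Puig \cite{Puig91} and Bouc--Th\'evenaz \cite{BT}. It then identifies the slashed modules of a global bimodule by the theory of Brauer-friendly modules \cite{Bil2}, and concludes by a theorem of Linckelmann \cite{Lin15}. None of these results is used below. Besides textbook block theory, we need only the facts on the Dade group collected in Theorem \ref{thm:dade}.

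Our proof rests on one property of an interior $D$-algebra $A$: \emph{the group $P$ acts trivially on the Brauer quotient $A(Q)$ whenever $Q\ne1$}. In Section \ref{sec:criterion} we show that an algebra of a suitable kind with this property is determined, up to stable equivalence, by $A(P)$. A source algebra of $e_P$ obviously has the property. For a source algebra of $e$, its failure at $Q$ is measured by a class in a Dade group, which we define in Section \ref{sec:local}. In Section \ref{sec:glue} we write down one fusion-stable integer function that represents all these classes, and hence a tensor product $V$ of relative syzygies that cancels them. In Section \ref{sec:global} we check that the source algebra of $e$, twisted by $V$, has the property. No local Morita equivalence has to be constructed, and all the bimodules to which we apply the Brauer functor are permutation modules.

Several ideas come from earlier work. The local classes and the plan of gluing them are those of \cite{Bil}, which follows \cite{Puig91}. The induction in Lemma \ref{lem:trivial} has a counterpart in \cite[\S6]{Bil}, and the central element in Lemma \ref{lem:conc} was suggested by the class sums of \cite[\S4]{Bil}, which go back to Robinson. Twisting by a Dade algebra is a method of Puig \cite{Puig88,Puig91}. Proposition \ref{prop:criterion} is a variant of Brou\'e's local criterion \cite[Theorem 5.6]{Rou}. For odd $p$, Bouc and Th\'evenaz showed that compatible torsion classes can always be glued to a possibly non-torsion class (see \cite[\S2]{Bouc09}); here the glued class must also be fusion-stable. Gluing by means of superclass functions appears in \cite{Cos}, and Huang \cite{Hua} lifts fusion-stable classes to fusion-stable functions by a summation close to that of Lemma \ref{lem:lift}.

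%=================
\section{Definitions, notations and quoted results}\label{sec:def}

The maximal ideal of $\cO$ is denoted by $\fp$, and we allow $\cO=k$. Modules and algebras over $\cO$ are free of finite rank. We write $M\mid M'$ if $M$ is isomorphic to a direct summand of $M'$. A stable equivalence of Morita type between algebras $A$ and $B$ is given by an $(A,B)$-bimodule $M$ and a $(B,A)$-bimodule $M'$, projective on either side, such that $M\otimes_BM'$ and $M'\otimes_AM$ are the direct sums of $A$ and $B$, respectively, with projective bimodules.

Let $N$ be a $p$-group, $M$ be an $\cO N$-module, and $Q\le N$. We write $\br_Q:M^Q\to M(Q)$ for the Brauer map onto the Brauer quotient. It satisfies $\br_Q\circ\Tr_Q^N=\Tr_Q^{N_N(Q)}\circ\br_Q$. We use freely the following facts on permutation modules \cite[\S27]{The}. If $M$ has an $N$-stable basis, then every direct summand of $M$ is isomorphic to the span of a union of orbits, and the $Q$-fixed basis elements give a basis of $M(Q)$. Hence the Brauer construction on such modules commutes with tensor products and, for $Q\nle R\le N$, we have $M(Q)(R)=M(R)$ and the map $M^R\to M(Q)^R$ is onto.

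We keep the hypotheses of Theorem \ref{thm:main}. We assume that $P\ne1$, since otherwise there is nothing to prove, and we put $H=C_G(P)$. For $Q\le D$, let $e_Q$ be the block of $kC_G(Q)$ such that $(Q,e_Q)\le(D,e_D)$; we also write $e_P$ for its lift to $\cO H$. Let $\cF$ be the fusion system on $D$ defined by $(D,e_D)$. We have $P\le Z(D)$, and strong control is used only through two consequences:
\begin{enumerate}[(C1)]
\item $[C_G(Q),P]\le O_{p'}(C_G(Q))$ for $1\ne Q\le D$;
\item every morphism $Q\to D$ in $\cF$ extends to a morphism $QP\to D$ in $\cF$ that is the identity on $P$.
\end{enumerate}
The first is immediate. The second follows from Alperin's fusion theorem, because an $\cF$-centric subgroup $R$ contains $P$ and therefore satisfies $N_G(R,e_R)\le H$.

We fix a source idempotent $i$, that is, a primitive idempotent of $(\cO Ge)^D$ with $\br_D(i)e_D\ne0$. It has the following standard properties (\cite[\S\S18, 40]{The}, \cite[Theorem 8.7.1]{Lin18}):
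\begin{enumerate}[(S1)]
\item $\br_Q(i)e_Q=\br_Q(i)\ne0$ for all $Q\le D$;
\item $e=\Tr_D^G(\sum_r a_ria'_r)$ for some elements $a_r,a'_r$ of $(\cO Ge)^D$;
\item $i\cO Gi$ has a $D\times D$-stable basis in which every stabiliser has the form $\Delta_\phi=\{(\phi(u),u)\,;\,u\in Q\}$ for a morphism $\phi:Q\to D$ in $\cF$.
\end{enumerate}

A \emph{Dade $N$-algebra} is a matrix algebra $\Sigma$ over $k$ with an action of the $p$-group $N$ and an $N$-stable basis, such that $\Sigma(N)\ne0$ (see \cite[\S\S28--29]{The}). Then $\Sigma=\End_k(W)$ for a $kN$-module $W$. The indecomposable summands of $W$ with vertex $N$ are all isomorphic, and are called its caps. Two Dade algebras have the same class $[\Sigma]$ if their caps are isomorphic, and the classes form the Dade group $\cD(N)$ under tensor product. If $\eta\in\Sigma^N$ is an idempotent with $\br_N(\eta)\ne0$, then $[\eta\Sigma\eta]=[\Sigma]$. For $Q\nle R\le N$, the algebra $\Sigma(Q)$ is a Dade $R/Q$-algebra, which defines a homomorphism $\Defres:\cD(N)\to\cD(R/Q)$.

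Let $\cC(N)$ be the group of integer functions on the subgroups of $N$ that are constant on conjugacy classes. For a non-empty finite $N$-set $X$, let $\omega_X\in\cC(N)$ take the value $1$ at $Q$ if $X^Q\ne\emptyset$, and $0$ otherwise. The \emph{relative syzygy} $\Omega_X$ is the kernel of the augmentation $\cO X\to\cO$. We shall consider the Borel--Smith relation
\begin{equation}\label{eq:BS}
f(Q)+pf(R)=\sum_{Q<U<R}f(U)\qquad\text{for $Q\nle R$ with $R/Q\simeq C_p\times C_p$.}
\end{equation}

\begin{thm}\label{thm:dade}
Let $N$ be a finite $p$-group.
\begin{enumerate}[(i)]
\item \textup{(\cite[Theorem 1.7]{Bouc04})} There is a homomorphism $\Psi:\cC(N)\to\cD(N)$ that kills the constants and sends $\omega_X$ to $[\End_k(k\otimes\Omega_X)]$ whenever $X^N=\emptyset$. It commutes with isomorphisms, inflation and $\Defres$, where $(\Defres f)(U/Q)=f(U)$.
\item \textup{(\cite{Dade}, \cite[2.1.2]{Puig90})} If $N\ne1$ is abelian, then a class that maps to zero in $\cD(N/Q)$ for all $Q\ne1$ is a multiple of the image under $\Psi$ of the indicator function of the trivial subgroup.
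\item \textup{(\cite[Theorem 7.7]{Bouc06}, \cite[Theorem 1.2]{BY})} If $p$ is odd, then $\Psi$ is onto. Its kernel consists of the functions that are constant modulo $2$ and satisfy \eqref{eq:BS}.
\item \textup{(Puig; see \cite[Proposition 4.4]{BK})} If $N$ acts on a $p'$-group $S$, and $b$ is an $N$-stable block of $kS$ with $\br_N(b)\ne0$, then $[kSb]$ has finite order in $\cD(N)$.
\end{enumerate}
\end{thm}

Statement (iv) depends on the classification of finite simple groups, and is also used in \cite{Bil}. We need neither (iii) nor (iv) when $D$ is abelian.

%=================
\section{Bimodules and the Brauer functor at a central subgroup}\label{sec:criterion}

In this section, $D$ may be any finite $p$-group and $P$ any non-trivial central subgroup. We abbreviate $\otimes_{\cO D}$ and $\otimes_{kD}$ to $\otimes_D$. For an $(\cO D,\cO D)$-bimodule $M$, the notation $M(Q)$ refers to the conjugation action of $Q\le D$. Since $P$ is central, $M(P)$ is a $(kD,kD)$-bimodule.

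We call $M$ \emph{admissible} if it has a $D\times D$-stable basis such that, for every basis element $m$ and all $u,u'\in D$,
\[
um=mu'\ \text{ and }\ (u\in P\text{ or }u'\in P)\quad\Longrightarrow\quad u=u'.
\]
In particular, $D$ acts freely on the basis on either side. We call $M$ \emph{concentrated} if, moreover, every basis element with a non-trivial stabiliser in $D\times D$ commutes with $P$. Both properties pass to direct summands. An interior $D$-algebra $A$ is \emph{admissible} if it is admissible as an $(\cO D,\cO D)$-bimodule and $A\mid A\otimes_DA$ as $(A,A)$-bimodules. The aim of this section is the following criterion.

\begin{prop}\label{prop:criterion}
Let $A$ and $B$ be admissible interior $D$-algebras with local centres. Assume that $A(P)$ and $B(P)$ are non-zero and isomorphic as interior $D$-algebras, and that $P$ acts trivially on $A(Q)$ and $B(Q)$ for $1\ne Q\le D$. Then there is a stable equivalence of Morita type between $A$ and $B$.
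\end{prop}

We first look at tensor products over $\cO D$. If $M$ and $M'$ are admissible, then the tensors $m\otimes m'$ of basis elements form a stable basis of $M\otimes_DM'$. An equality $u(m\otimes m')=(m\otimes m')u''$ means that $um=mu'$ and $u'm'=m'u''$ for some $u'\in D$. If one of $u,u',u''$ lies in $P$, then all three are equal. So $M\otimes_DM'$ is admissible, and
\begin{equation}\label{eq:tensor}
(M\otimes_DM')(P)=M(P)\otimes_DM'(P).
\end{equation}
Moreover, if $(u,u'')\ne(1,1)$, then $u'\ne1$, so that both $m$ and $m'$ have non-trivial stabilisers. Thus $M\otimes_DM'$ is concentrated if $M$ and $M'$ are.

\begin{lem}\label{lem:functor}
Let $A$, $B$, $C$ be admissible interior $D$-algebras. Let $M$ and $M_1$ be $(A,B)$-bimodules and $M'$ be a $(B,C)$-bimodule, all admissible over $\cO D$.
\begin{enumerate}[(i)]
\item $M$ is projective on either side. If $M$ is concentrated and $M(P)=0$, then $M$ is a projective bimodule.
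\item $M\otimes_BM'$ is admissible, and $(M\otimes_BM')(P)\simeq M(P)\otimes_{B(P)}M'(P)$.
\item Every morphism of $(A(P),B(P))$-bimodules $M(P)\to M_1(P)$ is induced by a morphism of $(A,B)$-bimodules $M\to M_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $A\mid A\otimes_DA$ and $B\mid B\otimes_DB$, the bimodule $M$ is a direct summand of each of $A\otimes_DM$, $M\otimes_DB$ and $A\otimes_DM\otimes_DB$. This gives (i), because $M$ is free over $\cO D$ on either side, and is free over $\cO(D\times D)$ if it is concentrated with $M(P)=0$.

We have $M\otimes_BM'\mid M\otimes_DM'$, so $M\otimes_BM'$ is admissible. To show that the natural map $M(P)\otimes_{B(P)}M'(P)\to(M\otimes_BM')(P)$ is bijective, we may replace $M$ by $M\otimes_DB$. Both sides are then $M(P)\otimes_DM'(P)$, by \eqref{eq:tensor}. This proves (ii).

In (iii) we may replace $M$ by $A\otimes_DM\otimes_DB$. By \eqref{eq:tensor} and adjunction, we are reduced to the surjectivity of
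\[
\Hom_{D\times D}(M,M_1)\longrightarrow\Hom_{D\times D}(M(P),M_1(P)).
\]
For this we may take $M$ to be a transitive permutation module, with stabiliser $K$. The diagonal copy of $P$ is central in $D\times D$. If $K$ does not contain it, then $M(P)=0$. If it does, then the map is the surjection $M_1^K\to M_1(P)^K$.
\end{proof}

\begin{lem}\label{lem:conc}
Let $A$ be an admissible interior $D$-algebra. If $P$ acts trivially on $A(Q)$ for $1\ne Q\le D$, then $A$ is concentrated.
\end{lem}

\begin{proof}
Let $x\in P$. Its image in $A(P)$ is central, so Lemma \ref{lem:functor} (iii) provides $z\in Z(A)$ such that the element $y=x1_A-z$ of $A^D$ satisfies $\br_P(y)=0$. By hypothesis, a basis element of $A$ that does not commute with $P$ lies in a free orbit under conjugation by $D$. Hence $y\in\Tr_1^D(A)+\fp A$.

Let $m$ be a basis element whose stabiliser $K\le D\times D$ is non-trivial. Both projections $K\to D$ are injective, so there are $a,a'\in A$ such that
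\[
y\equiv\sum_{(u,u')\in K}uau^{-1}\equiv\sum_{(u,u')\in K}u'a'u'^{-1}\pmod{\fp A}.
\]
Since $um=mu'$ for $(u,u')\in K$, we obtain
\[
xm-mx=ym-my\equiv\Tr_1^K(am-ma')\pmod{\fp A}.
\]
Now $xm$ and $mx$ are basis elements fixed by $K$. In an element of $\Tr_1^K(A)$, the coefficient of any $K$-fixed basis element is divisible by $|K|$. Therefore $xm=mx$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Write $\Lambda=A(P)=B(P)$. By \eqref{eq:tensor}, we have
\[
\Lambda\ \mid\ \Lambda\otimes_D\Lambda=(A\otimes_DB)(P).
\]
Lemma \ref{lem:functor} (iii) allows us to lift the corresponding idempotent, so there is a direct summand $M$ of the $(A,B)$-bimodule $A\otimes_DB$ with $M(P)\simeq\Lambda$. Likewise, there is a direct summand $M'$ of $B\otimes_DA$ with $M'(P)\simeq\Lambda$. Both are projective on either side.

By Lemma \ref{lem:functor} (ii), we have $(M\otimes_BM')(P)\simeq A(P)$. Lift this isomorphism and its inverse to bimodule maps $A\to M\otimes_BM'\to A$. The composite is an element of the local ring $Z(A)$ with image $1$ in $\Lambda\neq0$, hence a unit. So $M\otimes_BM'\simeq A\oplus Y$, with $Y(P)=0$. The bimodule $Y$ is a direct summand of $A\otimes_DB\otimes_DA$, which is concentrated by Lemma \ref{lem:conc}. Thus $Y$ is projective by Lemma \ref{lem:functor} (i). The same argument applies to $M'\otimes_AM$.
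\end{proof}

%=================
\section{Describing the local blocks}\label{sec:local}

We return to the setting of Theorem \ref{thm:main}. A \emph{local section} is a quotient $N/Q$ with $1\ne Q\nle N\le D$ and $P\le N$. A \emph{pair} for $N/Q$ consists of an $N$-stable normal $p'$-subgroup $S$ of $C_G(Q)$ that contains $[C_G(Q),P]$, and an $N$-stable block $b$ of $kS$ such that $\br_N(b)e_N\ne0$.

Pairs exist. Indeed, by (C1) we may take $S=O_{p'}(C_G(Q))$, and the idempotents $\br_N(b)$, for $b$ an $N$-stable block of $kS$, add up to $1$. For any pair $(S,b)$, the block algebra $kSb$ is a matrix algebra and a direct summand of the permutation module $kS$. So it is a Dade $N/Q$-algebra.

\begin{lem}\label{lem:pairs}
Let $(S,b)$ be a pair for a local section $N/Q$.
\begin{enumerate}[(i)]
\item Let $L$ be an $N$-stable group with $S\le L\le C_G(Q)$. Then $b\,kL\,b=kSb\otimes\Gamma$, where the $N$-algebra $\Gamma$ has an $N$-stable basis and $P$ acts trivially on $\Gamma$.
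\item For $Q\le R\le N$, the idempotent $\br_R(b)$ is a block of $kC_S(R)$ covered by $e_R$.
\item The class $v_{N/Q}=[kSb]-[(kSb)(P)]\in\cD(N/Q)$ does not depend on the pair.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\Gamma$ be the centraliser in $b\,kL\,b$ of the matrix algebra $kSb$, so that $b\,kL\,b=kSb\otimes\Gamma$. The algebra $b\,kL\,b$ is the direct sum of the spaces $kSb\,g$, where $gS$ runs over the stabiliser of $b$ in $L/S$. Hence $\Gamma$ is a direct sum of lines, one in each of these spaces. The group $N$ permutes the lines, and $P$ stabilises each of them because $[L,P]\le S$. The claim follows, since a $p$-group acts trivially on a line that it stabilises.

(ii) The algebra $kC_S(R)\br_R(b)=(kSb)(R)$ is a matrix algebra, so $\br_R(b)$ is a block. We prove that $\br_R(b)e_R\ne0$ by descending induction from $R=N$. If $R<N$ and $R'=N_N(R)$, then $\br_{R'}(\br_R(b)e_R)\,e_{R'}=\br_{R'}(b)e_{R'}\ne0$.

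(iii) Let $S'=O_{p'}(C_G(Q))$. There is an $N$-stable block $b'$ of $kS'$ with $\br_N(bb')e_N\ne0$, and $(S',b')$ is a pair. By (i) with $L=S'$, we have $b(kS'b')b\simeq kSb\otimes\Gamma b'$. Here $\Gamma b'$ is a matrix algebra with a stable basis and a non-zero Brauer quotient at $N$, hence a Dade algebra. So $[kS'b']=[kSb]+[\Gamma b']$. As $P$ acts trivially on $\Gamma b'$, the pairs $(S,b)$ and $(S',b')$ define the same class.

It remains to compare two pairs $(S',b')$ and $(S',b'')$. By (ii), the blocks $\br_N(b')$ and $\br_N(b'')$ are covered by $e_N$, so they are conjugate by some $g\in C_G(N)$. Then $\br_N({}^gb'\,b'')\ne0$, whence ${}^gb'=b''$. Conjugation by $g$ is an isomorphism of $N$-algebras $kS'b'\to kS'b''$.
\end{proof}

\begin{lem}\label{lem:compat}
Let $N/Q$ be a local section.
\begin{enumerate}[(i)]
\item If $P\le Q$, then $v_{N/Q}=0$.
\item If $N'/R$ is a local section with $Q\le R$ and $N'\le N$, then $\Defres v_{N/Q}=v_{N'/R}$.
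\item A morphism $\phi:N\to D$ in $\cF$ carries $v_{N/Q}$ to $v_{\phi(N)/\phi(Q)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (i) is clear. If $(S,b)$ is a pair for $N/Q$, then $(C_S(R),\br_R(b))$ is a pair for $N'/R$ by Lemma \ref{lem:pairs} (ii), and its block algebra is $(kSb)(R)$. This gives (ii). By (C2), the morphism $\phi$ is induced by an element $g\in H$ with ${}^ge_N=e_{\phi(N)}$. Conjugation by $g$ sends pairs to pairs, which gives (iii).
\end{proof}

%=================
\section{Gluing the local classes}\label{sec:glue}

A function on subgroups of $D$ is \emph{$\cF$-stable} if it takes equal values on $\cF$-isomorphic subgroups. If $f$ is defined on the subgroups between $Q$ and $N$, we write $\Psi_{N/Q}(f)$ for the image under $\Psi$ of the function $U/Q\mapsto f(U)$. The next proposition is the only place where we use the hypothesis that $D$ is abelian or $p$ is odd.

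\begin{prop}\label{prop:glue}
There is an $\cF$-stable function $f\in\cC(D)$, vanishing on the subgroups that contain $P$, such that $\Psi_{N/Q}(f)=v_{N/Q}$ for every local section $N/Q$.
\end{prop}

For odd $p$, we need a combinatorial lemma.

\begin{lem}\label{lem:lift}
Let $p$ be odd. Let $s$ be an $\cF$-stable function from the non-trivial subgroups of $D$ to $\ZZ/2$ that satisfies \eqref{eq:BS} whenever $Q\ne1$. Then $s$ is the reduction of an integer-valued function with the same two properties.
\end{lem}

\begin{proof}
For a function $a$ on the non-trivial subgroups of $D$, with values in $\ZZ$ or $\ZZ/2$, put
\[
\hat a(R)=|D:R|\sum_{1\ne X\le R}a(X).
\]
Let $1\ne Q\nle R$ with $R/Q\simeq C_p\times C_p$. When \eqref{eq:BS} is written for $\hat a$, the terms $a(X)$ with $XQ<R$ cancel. So $\hat a$ satisfies \eqref{eq:BS} for $Q\nle R$ if, and only if,
\begin{equation}\label{eq:star}
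\sum_{X\le R,\ XQ=R}a(X)=0.
\end{equation}
Since $p$ is odd, $s=\hat\alpha$ for a unique function $\alpha$ with values in $\ZZ/2$. It is $\cF$-stable and satisfies all the relations \eqref{eq:star}. It suffices to lift $\alpha$ to an integer function $a$ with these properties.

Let $F$ be elementary abelian of rank $3$, and $E<F$ be of rank $2$. Add the relations \eqref{eq:star} for $\alpha$, with $R=F$, over the $p^2$ subgroups $Q$ of order $p$ that are not contained in $E$. The groups $F$ and $E$ each occur $p^2$ times, and every other subgroup of rank $2$ occurs $p^2-p$ times. Hence $\alpha(E)=\alpha(F)$. Now let $X$ be elementary abelian of rank $r\ge2$. Any two of its subgroups of rank $2$ are joined by a chain in which consecutive terms generate a group of rank $3$. So $\alpha$ takes a single value on them; let $c(X)\in\{0,1\}$ lift this value. We put
\[
a(X)=(-1)^rp^{r(r-1)/2}\,c(X).
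\]
For cyclic $X$, let $a(X)\in\{0,1\}$ lift $\alpha(X)$. For all other $X$, put $a(X)=0$. The function $a$ is $\cF$-stable.

To check \eqref{eq:star} for $a$, choose $Z\le Q\cap Z(R)$ of order $p$. A subgroup $X$ with $XQ=R$ is non-cyclic, so only the elementary abelian ones contribute. We sort them according to $Y=XZ$. If $Y$ has rank $r+1$, then the corresponding terms are those of $Y$ and of the $p^r$ complements $X$ of $Z$ in $Y$. They cancel, because $a(Y)=-p^ra(X)$.

Finally, $a$ reduces to $\alpha$ on cyclic groups and on groups isomorphic to $C_p\times C_p$. Any other $R$ has a normal subgroup $Q\ne1$ with $R/Q\simeq C_p\times C_p$, and \eqref{eq:star} expresses the value at $R$ in terms of values at proper subgroups. By induction, $a$ reduces to $\alpha$ everywhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:glue}]
By Lemma \ref{lem:compat} (ii), it is enough to consider the classes $v_Q=v_{N_D(Q)/Q}$. The value $f(1)$ plays no role, and we set it to $0$. We first disregard the vanishing condition.

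Suppose that $D$ is abelian. We put $f(D)=0$ and define $f(Q)$ by descending induction on $|Q|$. Let $f_0$ be the function already defined on the subgroups of order greater than $|Q|$, extended by zero. The class $v_Q-\Psi_{D/Q}(f_0)$ maps to zero in $\cD(D/R)$ for all $R>Q$. By Theorem \ref{thm:dade} (ii), there is a value of $f(Q)$ for which $\Psi_{D/Q}(f)=v_Q$. Every morphism in $\cF$ extends to an automorphism of $D$ in $\cF$, so Lemma \ref{lem:compat} (iii) allows us to use the same value for all the subgroups that are $\cF$-isomorphic to $Q$.

Suppose that $p$ is odd. By Theorem \ref{thm:dade} (iii), we may write $v_Q=\Psi_{N_D(Q)/Q}(g_Q)$, with $g_Q(QP)=0$. By Theorem \ref{thm:dade} (iv), a non-zero multiple of $g_Q$ lies in the kernel of $\Psi$, so $g_Q$ satisfies \eqref{eq:BS}. Let $s(Q)$ be the residue of $g_Q(Q)$ modulo $2$. It is determined by the class $v_{QP/Q}$, so $s$ is $\cF$-stable by (C2) and Lemma \ref{lem:compat} (iii). For $Q\le R\le N_D(Q)$, Lemma \ref{lem:compat} gives
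\[
\Psi_{RP/QP}(g_Q)=0\qquad\text{and}\qquad\Psi_{RP/R}(g_Q-g_R)=0.
\]
The first equality shows that $g_Q(RP)$ is even, and the second then shows that $g_Q(R)\equiv s(R)$ modulo $2$. In particular, $s$ satisfies \eqref{eq:BS} whenever $Q\ne1$. Let $f$ be the lift of $s$ given by Lemma \ref{lem:lift}. On the subgroups between $Q$ and $N_D(Q)$, the function $f-g_Q$ is even and satisfies \eqref{eq:BS}. Hence $\Psi_{N_D(Q)/Q}(f)=v_Q$.

In both cases, the function $R\mapsto f(RP)$ is $\cF$-stable by (C2). Its image under $\Psi_{N/Q}$ is the inflation of $v_{N/QP}=0$. Subtracting it from $f$ gives the vanishing condition.
\end{proof}

We now turn $f$ into a module over $\cO$.

\begin{lem}\label{lem:V}
There is an $\cO D$-module $V$ of rank prime to $p$ such that, with $T=\End_\cO(V)$,
\begin{enumerate}[(i)]
\item $\Res_\phi V\otimes\Res_QV^*$ is a permutation $\cO Q$-module for every $\phi:Q\to D$ in $\cF$;
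\item $T(P)=k$, and $[T(Q)]=-v_{N/Q}$ for every local section $N/Q$.
\end{enumerate}
\end{lem}

\begin{proof}
For a subgroup $R$ of $D$ that does not contain $P$, let $X_R$ be the disjoint union of the sets $D/U$, where $U$ runs over the subgroups that admit a morphism $U\to R$ in $\cF$. The function $\omega_{X_R}$ is the indicator function of this family of subgroups. So it is $\cF$-stable, and $P$ has no fixed point in $X_R$ by (C2). By triangularity, $-f=\sum_Rn_R\,\omega_{X_R}$ for some integers $n_R$. We put
\[
V=\bigotimes_R\Omega_{X_R}^{\otimes n_R},
\]
where a negative exponent denotes a power of the dual. Each factor has rank $\pm1$ modulo $p$.

For (i) we use Alperin's splitting argument \cite{Alp}. Let $X=X_R$ and $Y=\Res_\phi X$. The same subgroups of $Q$ have fixed points in $X$ and in $Y$, so there are $Q$-maps $\lambda:Y\to X$ and $\rho:X\to Y$. The tensor product of the augmentation $\cO Y\to\cO$ and the dual augmentation $\cO\to\cO X$ is a complex
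\[
\cO Y\longrightarrow(\cO Y\otimes\cO X)\oplus\cO\longrightarrow\cO X
\]
whose only homology is $\Omega_Y\otimes\Omega_X^*$. Up to signs, the first map is split by $y\otimes x\mapsto\delta_{x,\lambda(y)}\,y$, and the second by $x\mapsto\rho(x)\otimes x$. Hence
\[
(\Omega_Y\otimes\Omega_X^*)\oplus\cO Y\oplus\cO X\ \simeq\ (\cO Y\otimes\cO X)\oplus\cO .
\]
Taking duals and tensor products gives (i). For $\phi=\mathrm{id}_D$, the same isomorphism gives $\End_\cO(\Omega_X)(P)=k$, whence $T(P)=k$. Finally, $[T(Q)]=\Psi_{N/Q}(-f)=-v_{N/Q}$ by Theorem \ref{thm:dade} (i).
\end{proof}

%=================
\section{Constructing the stable equivalence}\label{sec:global}

We first define the two algebras to which Proposition \ref{prop:criterion} will be applied. The group $D$ is a defect group of the block $e_P$ of $H$. Indeed, $\br_D(e_P)\ne0$, and $\br_R(e_P)\ne0$ implies $\br_R(e)\ne0$ for every $p$-subgroup $R$ of $H$ that contains $P$. The map $\br_P:(\cO G)^D\to(kH)^D$ is onto, so $\br_P(i)$ is a primitive idempotent of $(kHe_P)^D$. It lifts to a source idempotent $j\in(\cO He_P)^D$. We put
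\[
B=j\cO Hj .
\]
Next, we make $\hat A=T\otimes\cO Ge$ an interior $D$-algebra by the diagonal map, and we view $T$ and $\cO Ge$ as subalgebras of $\hat A$. Since $T(P)=k$, the Brauer map sends $(T\otimes i\cO Gi)^D$ onto the local ring $(\br_P(i)kH\br_P(i))^D$. So there is a primitive idempotent $\iota$ of $(T\otimes i\cO Gi)^D$ with $\br_P(\iota)=\br_P(i)$. We put
\[
A=\iota\hat A\iota .
\]
Then $A^D$ is local, $A(D)\ne0$, and there are isomorphisms of interior $D$-algebras
\begin{equation}\label{eq:AP}
A(P)\simeq\br_P(i)\,kH\br_P(i)\simeq B(P).
\end{equation}

\begin{lem}\label{lem:adm}
The algebras $A$ and $B$ are admissible. They are Morita equivalent to $\cO Ge$ and $\cO He_P$, respectively.
\end{lem}

\begin{proof}
By (S3), the $\cO(D\times D)$-module $T\otimes i\cO Gi$ is a direct sum of modules induced from subgroups $\Delta_\phi$, on which the inducing module is $\Res_\phi V\otimes\Res_QV^*$. By Lemma \ref{lem:V} (i) and (C2), it is admissible, and so is its direct summand $A$. The bimodule $B$ is a direct summand of $\cO H$, which is admissible because $P\le Z(H)$.

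We claim that the multiplication map $\mu:\hat A\iota\otimes_D\iota\hat A\to\hat A$ is a split surjection of bimodules. This implies that $\hat A\iota\hat A=\hat A$, so that $A$ is Morita equivalent to $\hat A$ and hence to $\cO Ge$. Multiplying by $\iota$ on both sides, it also gives $A\mid A\otimes_DA$.

Let $(\tau_{mn})$ be matrix units of $T$. On any $(\hat A,\hat A)$-bimodule, put $\Theta(\xi)=\sum_{m,n}\tau_{mn}\,\xi\,\tau_{nm}$. Then $\Theta(\xi)$ commutes with $T$, and $\Theta(\tau\xi)=\Theta(\xi\tau)$ for $\tau\in T$. So, if $\xi$ commutes with the diagonal image of $D$, then $\Theta(\xi)$ commutes with the image of $D$ in $\cO Ge$, and $\Tr_D^G\Theta(\xi)$ commutes with all of $\hat A$. We apply this to $\xi=\sum_ra_r\iota\otimes\iota a'_r$, with $a_r,a'_r$ as in (S2). It remains to see that
\[
\mu\bigl(\Tr_D^G\Theta(\xi)\bigr)=\Tr_D^G\Theta\Bigl(\sum_ra_r\iota a'_r\Bigr)
\]
is a unit of the local ring $Z(\hat A)=Z(\cO Ge)$. On $\hat A$, the map $\Theta$ is $\mathrm{trace}\otimes\mathrm{id}$, which is $D$-equivariant. So $\Tr_D^G\Theta$ sends the kernel of $\br_D$ into $\sum_{R<D}\Tr_R^G((\cO Ge)^R)+\fp Z(\cO Ge)$, which lies in the radical because $D$ is a defect group. Since $\br_D(\iota)=\br_D(i)$, we may replace $\iota$ by $i$ modulo the radical. We obtain $\mathrm{rank}(V)\,e$, which is a unit. This proves the claim.

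The same argument, with $H$, $e_P$, $j$, $\cO$ in place of $G$, $e$, $\iota$, $V$, applies to $B$.
\end{proof}

\begin{lem}\label{lem:trivial}
The group $P$ acts trivially on $A(Q)$ for $1\ne Q\le D$.
\end{lem}

\begin{proof}
We use descending induction on $|Q|$, and we may assume that $Q$ does not contain $P$. Put
\[
N=N_D(Q),\qquad E=T(Q)\otimes kC_G(Q),\qquad\epsilon=\br_Q(\iota),\qquad C=A(Q)=\epsilon E\epsilon .
\]
By induction, in an $N$-stable basis of $C$, every stabiliser either equals $Q$ or contains $QP$.

Let $(S,b)$ be a pair for $N/Q$. By Lemma \ref{lem:V} (ii), the Dade algebra $\Sigma=T(Q)\otimes kSb$ has the same class as $(kSb)(P)$, so $P$ acts trivially on its cap. A projection onto a cap is therefore an idempotent $\eta\in\Sigma^N$ such that $\br_N(\eta)\ne0$ and $P$ acts trivially on $\eta\Sigma\eta$. By Lemma \ref{lem:pairs} (i), the group $P$ also acts trivially on $\eta E\eta=\eta\Sigma\eta\otimes\Gamma$. Let
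\[
J=\epsilon\,E^P\eta E^P\epsilon,
\]
an $N$-stable ideal of $C^P$. It suffices to prove that $\epsilon\in J$, for then
\[
C=\epsilon E\epsilon\subseteq E^P(\eta E\eta)E^P\subseteq E^P .
\]

Let $QP\le R\le N$. Consider the ideal of $E(R)=T(R)\otimes kC_G(R)$ generated by $\br_R(\eta)$. It contains $1\otimes\br_R(b)$, because $\Sigma(R)$ is simple and $\br_R(\eta)\ne0$. So it contains all the $C_G(R)$-conjugates of this idempotent, and hence $1\otimes e_R$, by Lemma \ref{lem:pairs} (ii). By (S1), it contains $\br_R(\epsilon)$. Therefore $\br_R(J^R)=C(R)$, that is, $C^R=J^R+\ker\br_R$.

The kernel of $\br_R$ on $C^R$ is spanned by the sums of the non-trivial $R$-orbits in the basis. Each of these is a relative trace from $Q$, or from a subgroup $R'$ with $QP\le R'<R$. Since $\Tr_{R'}^R(J^{R'})\subseteq J^R$, ascending induction on $R$ gives
\[
C^R=J^R+\Tr_Q^R(C)\qquad\text{for }QP\le R\le N.
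\]
Take $R=N$. The ideal $\Tr_Q^N(C)$ is the image under $\br_Q$ of $\Tr_Q^D(A^Q)$. As $Q<D$ and $A(D)\ne0$, the latter is a proper ideal of the local ring $A^D$. So $\Tr_Q^N(C)$ is nilpotent. Hence $J^N$ contains a unit of $C^N$, and $\epsilon\in J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:adm}, the algebras $A$ and $B$ are admissible and Morita equivalent to the block algebras $\cO Ge$ and $\cO C_G(P)e_P$. In particular, their centres are local. By \eqref{eq:AP}, their Brauer quotients at $P$ are non-zero and isomorphic. The group $P$ acts trivially on $B$, and on $A(Q)$ for $Q\ne1$ by Lemma \ref{lem:trivial}. Proposition \ref{prop:criterion} therefore gives a stable equivalence of Morita type between $A$ and $B$. Composing it with the two Morita equivalences proves the theorem.
\end{proof}

\end{document}
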